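\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uloc}{\mathrm{uloc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Western boundary layers of arbitrary amplitude in the quasigeostrophic model near rough coasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlinear system that governs the western boundary layer of a wind-driven ocean near a rough coast. L\'opez Ruiz solved it when the transport carried by the layer is small and the coast is a $W^{2,\infty}$ graph. We prove that a solution exists for every value of the transport, in every simply connected domain lying between two half-planes. All bounded solutions decay at the rate of the flat Munk layer, which is optimal. For small transport there is only one bounded solution. For large transport uniqueness is false: along a straight coast close enough to the zonal direction, we find a continuum of steady boundary layers with the same transport.

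\medskip\noindent\textbf{Keywords:} Munk layer, rough boundary, large data, Saint-Venant estimate, Orr--Sommerfeld equation, nonuniqueness.

\smallskip\noindent\textbf{MSC:} 35Q35, 35B40, 35B32, 76D10.
\end{abstract}

\section{Introduction}

This paper concerns the strong currents that run along the western shore of an ocean basin when that shore is irregular. The setting is the single-layer quasigeostrophic model
\begin{equation}\label{QG}
(\partial_t+\nabla^\perp\Psi\cdot\nabla)(\Delta\Psi+\beta y)+\Delta\Psi=\beta\operatorname{curl}\tau+\Delta^2\Psi,
\qquad \Psi=\partial_n\Psi=0\ \text{on the coast}.
\end{equation}
Here $\Psi$ is the stream function, $\nabla^\perp=(-\partial_y,\partial_x)$, $\tau$ is the wind stress, and $\beta\gg1$ measures the variation of the Coriolis factor. The interior flow obeys the Sverdrup relation $\partial_x\Psi=\operatorname{curl}\tau$. Its total transport $\phi=\int\operatorname{curl}\tau\,dx$ at a given latitude is returned through a western layer of width $\beta^{-1/3}$.

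On a smooth coast this layer solves the linear ordinary differential equation of Munk \cite{Munk}, and the expansion was justified by Desjardins and Grenier \cite{DG}. See \cite{DSR} for degenerate coasts and \cite{DGe} for a recent linear model with bathymetry. If the coast oscillates on the scale of the layer, advection enters at leading order. Bresch and G\'erard-Varet \cite{BGV} studied the resulting nonlinear elliptic problem for periodic roughness. L\'opez Ruiz \cite[Theorem 1]{LR} dropped periodicity, using the transparent boundary conditions of \cite{GVM,DGV}. She obtained existence, uniqueness and decay at some exponential rate, for a $W^{2,\infty}$ graph and for small $\phi$. As far as we know, this is the strongest earlier result. Her construction is perturbative, and her uniqueness argument compares small solutions.

Since $|\phi|$ is the Reynolds number of the layer, it is natural to ask which parts of that theorem hold without smallness. We obtain three results.
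\begin{enumerate}
\item Existence and exponential decay hold for every $\phi$, with no regularity of the coast. For small $\phi$, uniqueness holds among all bounded solutions (Theorem \ref{T1}).
\item Every bounded flow converges offshore to a constant, at the rate of the flat Munk layer (Theorem \ref{T2}).
\item Uniqueness fails for large $\phi$, already on a straight coast (Theorem \ref{T3}).
\end{enumerate}

The difficulty in the first result is that the energy is infinite and the domain is unbounded in both directions. The method of Lady\v{z}enskaya and Solonnikov \cite{LS} handles large data in channels, where Poincar\'e's inequality controls the cubic energy flux. We run their induction on cones that open to the east. On the sides of such a cone the $\beta$-effect controls the stream function itself, and this takes the place of Poincar\'e's inequality. The good sign of weights that increase eastward is known from the linear theory, see \cite{DSR}.

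The third result comes from a stationary neutral mode of the Munk current, located near the threshold of Kuo's stability criterion \cite{Kuo}. The stability of this current was studied numerically and formally in \cite{IY,CI}, and inviscid bifurcation from shear flows on the $\beta$-plane in \cite{LYZ}. Here we need a viscous mode with phase speed exactly zero. It has infinitely many critical layers, one of them on the wall.

\section{Preliminaries and main results}

Let $\alpha\in\R$ be the slope of the mean coastline and let $\gamma>0$ be the roughness profile. Put $\Delta_w=\partial_X^2+(\partial_Y-\alpha\partial_X)^2$. The problem of \cite{BGV,LR} is to find $\Psi_w$, tending to $0$ as $X\to+\infty$, such that
\begin{equation}\label{orig}
\begin{aligned}
&\partial_X\Psi_w\,\partial_Y\Delta_w\Psi_w-\partial_Y\Psi_w\,\partial_X\Delta_w\Psi_w+\partial_X\Psi_w-\Delta_w^2\Psi_w=0
&&\text{for }X>-\gamma(Y),\ X\ne0,\\
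&[\Psi_w]=\phi,\qquad[\partial_X^j\Psi_w]=0\quad(j=1,2,3)&&\text{across }X=0,\\
&\Psi_w=\partial_n\Psi_w=0&&\text{on }X=-\gamma(Y).
\end{aligned}
\end{equation}
We remove the jump and make the operator isotropic by setting
\[
\psi=\Psi_w+\phi\mathbf 1_{X<0},\qquad (x,y)=(1+\alpha^2)^{-2/3}\big(X,\ \alpha X+(1+\alpha^2)Y\big).
\]
Write $\partial_\alpha=\partial_x+\alpha\partial_y$, $L=\Delta^2-\partial_\alpha$ and $J(f,g)=\nabla^\perp f\cdot\nabla g$. Then \eqref{orig} becomes
\begin{equation}\label{BL}
L\psi=J(\psi,\Delta\psi)\ \text{in }\omega,\qquad \psi=\phi,\ \nabla\psi=0\ \text{on }\partial\omega,\qquad \psi\to0\ \text{as }x\to+\infty.
\end{equation}
Our only hypothesis on the domain is that, for some $H\ge0$,
\begin{equation}\label{dom}
\omega\ \text{is open and simply connected,}\qquad \{x>0\}\subset\omega\subset\{x>-H\}.
\end{equation}
This covers every bounded continuous $\gamma$, as well as overhanging and fractal coasts. We set
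\[
\mathcal A(f,w)=\int\Delta f\,\Delta w-\int(\partial_\alpha f)\,w,\qquad
\mathcal N(\psi,w)=\mathcal A(\psi,w)+\int\Delta\psi\,J(\psi,w).
\]
The norm of $H^2_\uloc$ is the supremum of the $H^2$ norms over unit squares.

\begin{definition}
A \emph{bounded solution} of \eqref{BL} is a function $\psi\in L^\infty(\R^2)\cap H^2_{\mathrm{loc}}(\R^2)$ such that $\chi(\psi-\phi)\in H^2_0(\omega)$ for all $\chi\in C_c^\infty(\R^2)$, $\mathcal N(\psi,w)=0$ for all $w\in C_c^\infty(\omega)$, and $\psi(x,y)\to0$ as $x\to+\infty$ for each $y$.
\end{definition}

Elements of $H^2_0(\omega)$ are extended by zero. Every solution in $H^2_\uloc$ is a bounded solution.

\begin{theorem}\label{T1}
Let $\alpha\in\R$ and let $\omega$ satisfy \eqref{dom}.
\begin{enumerate}
\item For every $\phi\in\R$, problem \eqref{BL} has a bounded solution.
\item For every $A>0$ there is $C=C(\alpha,H,A)$ such that every bounded solution with $|\phi|\le A$ satisfies
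\begin{equation}\label{main}
\|e^{x/2}\psi\|_{H^2_\uloc(\omega)}\le C|\phi|.
\end{equation}
\item There is $\phi_0=\phi_0(\alpha,H)>0$ such that the bounded solution is unique when $|\phi|\le\phi_0$.
\end{enumerate}
\end{theorem}

In the variables of \eqref{orig}, the rate of decay is $\frac12(1+\alpha^2)^{-2/3}$. It cannot be improved, because on the straight coast $\omega=\{x>0\}$ one solution is the Munk profile
\begin{equation}\label{munk}
\psi_M=\phi\,(U+U'),\qquad U(x)=\tfrac2{\sqrt3}\,e^{-x/2}\sin\tfrac{\sqrt3x}2 .
\end{equation}
The rate comes from a statement in which the coast plays no role.

\begin{theorem}\label{T2}
Let $\psi\in H^2_{\mathrm{loc}}$ be a weak solution of $L\psi=J(\psi,\Delta\psi)$ in $\{x>0\}$, with $|\psi|\le M\le M_0$. Then there is a constant $\psi_\infty$ such that
\[
|D^j(\psi-\psi_\infty)|\le C(j,\alpha,M_0)\,M\,e^{-x/2}\qquad\text{for }x\ge1,\ j\ge0 .
\]
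\end{theorem}

Our last result shows that smallness cannot be removed from the third part of Theorem \ref{T1}.

\begin{theorem}\label{T3}
Let $\omega=\{x>0\}$ and $q=e^{-\pi/\sqrt3}$. There is $\alpha_0$ with the following property. For every $\alpha$ with $|\alpha|\ge\alpha_0$ there is $\phi$, with $|q+\alpha/\phi|\le10^{-3}q$, for which \eqref{BL} has a bounded solution that is periodic and nonconstant in $y$.
\end{theorem}

This solution, its translates in $y$, and $\psi_M$ all have the same data and all satisfy \eqref{main}. In \eqref{orig} the example corresponds to a constant $\gamma$. We do not know whether a suitable rough coast produces nonuniqueness for every $\alpha$. We also make no claim about the convergence of solutions of \eqref{QG} for large $\phi$.

\paragraph{Plan of the paper.}
Section \ref{S3} collects the weighted identities used throughout. Theorem \ref{T2} is proved in Section \ref{S4} and Theorem \ref{T1} in Section \ref{S5}. Section \ref{S6} studies the linearization around $\psi_M$, and Section \ref{S7} deduces Theorem \ref{T3}. Two computations are left to the appendices.

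\section{Weighted energy estimates: methodology}\label{S3}

We write $\|\cdot\|$ for the $L^2$ norm. We fix smooth functions $\theta,\theta_0:\R\to[0,1]$ such that $\theta=1$ on $[-1,1]$, $\theta=0$ outside $[-2,2]$, $\theta_0=0$ on $(-\infty,1]$ and $\theta_0=1$ on $[2,\infty)$. To a smooth weight $\chi\ge0$ we associate
\[
\mu=\chi|\nabla\chi|,\qquad \nu=\nu_\chi=|\nabla\chi|^2+\chi|D^2\chi|,\qquad R(f)=\|\mu\nabla f\|^2+\|\nu f\|^2 .
\]
Note that $\mu^2\le\chi^2\nu$ and $|\nabla\mu^2|\le2\mu\nu$.

\begin{lemma}\label{L31}
Let $\chi$ have compact support and let $f\in H^2_{\mathrm{loc}}$ be scalar or vector valued. Then
\begin{equation}\label{comm}
\begin{gathered}
\chi^2\Delta f=\Delta(\chi^2f)-T,\qquad \Delta(\chi^4f)=\chi^2\big(\Delta(\chi^2f)+T'\big),\\
\|T\|^2+\|T'\|^2+\|\nabla(f\nabla\chi^2)\|^2\le CR(f).
\end{gathered}
\end{equation}
Moreover, for every $\eta>0$,
\begin{align}
\mathcal A(f,\chi^4f)&\ge\tfrac34\|\Delta(\chi^2f)\|^2+\tfrac12\int\partial_\alpha(\chi^4)|f|^2-CR(f),\label{coer}\\
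R(f)&\le\eta\|\Delta(\chi^2f)\|^2+C_\eta\|\nu f\|^2.\label{interp}
\end{align}
\end{lemma}

\begin{proof}
Leibniz's rule gives \eqref{comm} with $T=2\nabla\chi^2\cdot\nabla f+f\Delta\chi^2$ and $T'=T+8|\nabla\chi|^2f$. Then \eqref{coer} follows from Young's inequality and one integration by parts. Next,
\[
\|\mu\nabla f\|^2=-\int\mu^2f\Delta f-\int f\,\nabla\mu^2\cdot\nabla f\le\|\chi^2\Delta f\|\,\|\nu f\|+2\|\nu f\|\,\|\mu\nabla f\| .
\]
Together with \eqref{comm}, this gives \eqref{interp}.
\end{proof}

The second term on the right of \eqref{coer} has the good sign when $\partial_\alpha\chi\ge0$. If $\chi$ varies on a large scale $\ell$, it is of order $\ell^{-1}|f|^2$, while $|\nu f|^2$ is of order $\ell^{-4}|f|^2$.

\section{Nonlinear problem in the half-space}\label{S4}

In this section $\psi$ is as in Theorem \ref{T2}, and constants depend on $\alpha$ and $M_0$.

\subsection{Convergence to a constant}

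\begin{lemma}
The function $\psi$ is smooth. For $f=\psi$ and for $f=\nabla\psi$, and for $0\le\chi\in C_c^\infty(\{x>0\})$,
\begin{equation}\label{cacc}
\|\Delta(\chi^2f)\|^2+\int\partial_\alpha(\chi^4)|f|^2\le C\|\nu f\|^2 .
\end{equation}
For every point $P\in\{x\ge1\}$ and every $c\in\R$,
\begin{equation}\label{reg}
\|\psi-c\|_{C^j(B(P,1/4))}\le C_j\|\psi-c\|_{L^2(B(P,1/2))}.
\end{equation}
\end{lemma}

\begin{proof}
Test the equation with $\chi^4\psi$. The nonlinear term is $\int\psi\,\Delta\psi\,J(\psi,\chi^4)$, whose modulus is at most $4M\|\chi^2\Delta\psi\|R(\psi)^{1/2}$. Lemma \ref{L31} then gives \eqref{cacc} for $f=\psi$, and hence uniform local $H^2$ bounds.

It follows that $J(\psi,\Delta\psi)=\operatorname{div}(\Delta\psi\nabla^\perp\psi)$ is locally bounded in $W^{-1,p}$ for $p<2$. The usual interior bootstrap for $\Delta^2$ bounds all derivatives of $\psi$ on $\{x\ge1/2\}$. Thus $\psi-c$ solves the linear elliptic equation $Lf=J(\psi,\Delta f)$, whose coefficients have bounded derivatives. This gives \eqref{reg}.

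Now differentiate the equation and test with $\chi^4\nabla\psi$. With $\zeta=\Delta\psi$,
\[
\mathcal A(\nabla\psi,\chi^4\nabla\psi)=-\int J(\psi,\zeta)\big(\chi^4\zeta+\nabla\chi^4\cdot\nabla\psi\big)
=\int\psi\,\zeta\,J(\chi^4,\zeta)-\int J(\psi,\zeta)\,\nabla\chi^4\cdot\nabla\psi .
\]
The right side is at most $C\|\chi^2\nabla\zeta\|\big(M\|\mu D^2\psi\|+\|\mu|\nabla\psi|^2\|\big)$. Also
\[
\|\mu|\nabla\psi|^2\|^2=-\int\psi\operatorname{div}(\mu^2|\nabla\psi|^2\nabla\psi)\le CM\,\|\mu|\nabla\psi|^2\|\,R(\nabla\psi)^{1/2}.
\]
So $\mathcal A(\nabla\psi,\chi^4\nabla\psi)\le CM\|\chi^2\Delta\nabla\psi\|R(\nabla\psi)^{1/2}$, and Lemma \ref{L31} gives \eqref{cacc} for $f=\nabla\psi$.
\end{proof}

\begin{lemma}\label{L42}
There are $\delta>0$ and $\psi_\infty\in\R$ such that $|D^j(\psi-\psi_\infty)|\le C_jMe^{-\delta x}$ for $x\ge1$.
\end{lemma}

\begin{proof}
Fix $P=(N,y_0)$ with $N$ large. Put $\tau=y-y_0-\alpha(x-N)$, so that $\partial_\alpha\tau=0$. For $\ell\ge2$ let
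\[
\kappa_\ell=\theta_0(x)\,\theta(x/\ell^4)\,\theta(\tau/\ell).
\]
The quantity $|\partial_\alpha\kappa_\ell^4|+\nu_{\kappa_\ell}^2$ is $O(1)$ on the part of the support where $x\le2$, which has area $O(\ell)$. It is $O(\ell^{-4})$ on the rest, which has area $O(\ell^5)$. So \eqref{cacc} gives $\|\Delta(\kappa_\ell^2\psi)\|^2\le CM^2\ell$, and
\[
\|\nabla(\kappa_\ell^2\psi)\|^2\le\|\kappa_\ell^2\psi\|\,\|\Delta(\kappa_\ell^2\psi)\|\le CM^2\ell^3 .
\]
Using this with $2\ell$, and \eqref{reg} for $1\le x\le2$, we get $\int_{\operatorname{supp}\kappa_\ell}|\nabla\psi|^2\le CM^2\ell^3$.

Next take $\chi=g\kappa_\ell$ with $g(x)=(1+e^{-\delta(x-N)})^{-1}$. Since $0<g'\le\delta g$ and $|g''|\le\delta g'$,
\[
\nu_\chi^2\le C\delta^3\kappa_\ell^4g^3g'+Cg^4\nu_{\kappa_\ell}^2,\qquad
\partial_\alpha(\chi^4)=4\kappa_\ell^4g^3g'+g^4\partial_\alpha\kappa_\ell^4 .
\]
For a small fixed $\delta$, inequality \eqref{cacc} with $f=\nabla\psi$ therefore yields
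\[
\int\kappa_\ell^4g^3g'|\nabla\psi|^2\le C\int g^4\big(|\partial_\alpha\kappa_\ell^4|+\nu_{\kappa_\ell}^2\big)|\nabla\psi|^2\le CM^2\big(\ell e^{-4\delta N}+\ell^{-1}\big).
\]
Choosing $\ell=e^{2\delta N}$, we find $\|\nabla\psi\|_{L^2(B(P,1))}\le CMe^{-\delta N}$. By \eqref{reg} and Poincar\'e's inequality, $|\nabla\psi|\le CMe^{-\delta x}$ for $x\ge1$. Hence $\psi$ converges at this rate to a limit, which is independent of $y$. The bounds on higher derivatives follow from \eqref{reg}.
\end{proof}

\subsection{The optimal rate}

\begin{lemma}\label{L43}
Let $u\in C^\infty(\R^2)$ vanish for $x\le1$. Assume that $u$ and each of its derivatives are $O(e^{-\delta x})$ for some $\delta>0$. If $|Lu|\le e^{-\sigma x}$ with $0<\sigma\ne1/2$, then $|u|\le C_\sigma e^{-\min(\sigma,1/2)x}$.
\end{lemma}

\begin{proof}
The operator $L$ multiplies $e^{-\lambda x+i\xi y}$ by $p(\lambda,\xi)=(\lambda^2-\xi^2)^2+\lambda-i\alpha\xi$. For $\lambda=a-it$,
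\begin{equation}\label{symb}
\Re p=(t^2+\xi^2-3a^2)^2+4a^2\xi^2+a(1-8a^3).
\end{equation}
At $\xi=0$ the roots of $p$ are $e^{i\pi/3},e^{-i\pi/3},0,-1$. For $|\xi|\le3\xi_0$, with $\xi_0$ small, they continue as distinct smooth roots $\lambda_1,\dots,\lambda_4$. By \eqref{symb},
\[
\Re\lambda_j\ge\tfrac12+c\xi^2\quad(j=1,2),\qquad \Re\lambda_j\le0\quad(j=3,4).
\]
Put $F=Lu$, $u^\flat=\theta(D_y/\xi_0)u$ and $u^\sharp=u-u^\flat$.

\emph{High frequencies.} For $0\le a\le1/2$ and $|\xi|\ge\xi_0$, \eqref{symb} gives $|p|\ge c(1+t^2+\xi^2)^2$. So $(1-\theta(\xi/\xi_0))/p(a-it,\xi)$ is integrable in $(t,\xi)$ with all its derivatives, and its inverse Fourier transform $K_a$ lies in $L^1(\R^2)$. By Cauchy's theorem $K_a=e^{ax}K_0$. Since $u^\sharp=K_0*F$, we get $\|e^{ax}u^\sharp\|_\infty\le C\|e^{ax}F\|_\infty$. Take $a=\min(\sigma,1/2)$.

\emph{Low frequencies.} Lagrange interpolation gives $u^\flat=\sum_jv_j$, where
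\[
v_j=\prod_{i\ne j}\frac{\partial_x+\lambda_i(D_y)}{\lambda_i(D_y)-\lambda_j(D_y)}\,u^\flat,\qquad
(\partial_x+\lambda_j(D_y))v_j=m_j(D_y)F,\qquad m_j\in C_c^\infty .
\]
The norm of a multiplier $m(D_y)$ on $L^\infty(\R)$ is at most $\|\mathcal F^{-1}m\|_{L^1}\le C\|m\|^{1/2}\|m'\|^{1/2}$.

For $j=3,4$ and $t\ge0$, the multiplier $m_je^{t\lambda_j}$ thus has norm $O((1+t)^{1/2})$. Integrating from $x=+\infty$, where $v_j$ decays exponentially, we get $|v_j|\le Ce^{-\sigma x}$.

For $j=1,2$, the number $\lambda_j'(0)$ is imaginary, so $e^{-t\lambda_j'(0)\xi}$ acts as a translation. The function $m=m_je^{-t(\lambda_j(\xi)-\lambda_j(0)-\lambda_j'(0)\xi)}$ satisfies $\|m\|\le C(1+t)^{-1/4}$ and $\|m'\|\le C(1+t)^{1/4}$. Hence $m_je^{-t\lambda_j}$ has norm $O(e^{-t/2})$. Integrating from $x=0$ gives $|v_j|\le C\int_0^xe^{-(x-x')/2}e^{-\sigma x'}dx'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
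Suppose that the conclusion of Lemma \ref{L42} holds with a rate $\delta\ne1/4$. Then $u=\theta_0(x)(\psi-\psi_\infty)$ satisfies $|Lu|\le CMe^{-2\delta x}$. By Lemma \ref{L43} and \eqref{reg}, the conclusion holds with the rate $\min(2\delta,1/2)$. Starting from a small irrational $\delta$, we reach $1/2$ in finitely many steps.
\end{proof}

\section{The problem in the rough domain}\label{S5}

In this section $|\phi|\le A$, and constants depend only on $\alpha$, $H$ and $A$.

\subsection{Lifting the boundary condition}

Let $d$ be the distance to $\partial\omega$. We use two classical facts. Since $\omega\ne\R^2$ is simply connected, Ancona's Hardy inequality \cite{An} holds:
\begin{equation}\label{hardy}
\|f/d\|\le4\|\nabla f\|,\qquad f\in H_0^1(\omega).
\end{equation}
There is also a function $d_*\in C^\infty(\omega)$ with $d\le d_*\le Cd$ and $|D^jd_*|\le C_jd^{1-j}$, with absolute constants \cite[Chapter VI, Theorem 2]{St}.

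Following Hopf \cite{Ho}, put $\Theta=1-\theta_0(2+\eta\log d_*)$ in $\omega$ and $\Theta=1$ outside $\omega$. Then $\Theta$ is smooth, equals $1$ near $\partial\omega$, and vanishes at the points of $\omega$ where $d\ge1$. Its derivatives are bounded and supported in $S=\{-H\le x\le1\}$. We fix $\eta=\eta(A)$ so small that
\begin{equation}\label{hopf}
A|\nabla\Theta|\le\frac1{32\,d}.
\end{equation}
Let $\mathcal V$ be the set of $v$ such that $\chi v\in H_0^2(\omega)$ for all $\chi\in C_c^\infty(\R^2)$.

\begin{lemma}\label{L51}
Let $v\in\mathcal V$, $\psi=v+\phi\Theta$ and $0\le\chi\in C_c^\infty(\R^2)$. Then
\[
\|D^2(\chi^2v)\|^2+\int\partial_\alpha(\chi^4)v^2\le2\mathcal N(\psi,\chi^4v)+C\phi^2\int_S\chi^4+CR(v)+8\int\chi^2\mu\,|\Delta\psi|\,|v|\,|\nabla v| .
\]
\end{lemma}

\begin{proof}
Write $Z=\|\Delta(\chi^2v)\|=\|D^2(\chi^2v)\|$ and $Z_1^2=R(v)+\phi^2\int_S\chi^4$. We have
\[
\mathcal N(\psi,\chi^4v)=\mathcal A(v,\chi^4v)+\phi\mathcal A(\Theta,\chi^4v)+\phi\int\Delta\psi\,J(\Theta,\chi^4v)+\int v\,\Delta\psi\,J(v,\chi^4).
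\]
The first term is bounded below by \eqref{coer}. Since $v=0$ for $x<-H$, we have $\|\chi^2v\|_{L^2(S)}\le CZ$. By \eqref{comm}, the second term is therefore at most $CZ_1(Z+Z_1)$ in modulus.

In the third term write $\nabla(\chi^4v)=\chi^2\big(\nabla(\chi^2v)+v\nabla\chi^2\big)$. By \eqref{hopf}, \eqref{hardy} and \eqref{comm}, its modulus is at most
\[
\tfrac18\|\chi^2\Delta\psi\|\big(Z+CR(v)^{1/2}\big)\le\tfrac18(Z+CZ_1)^2 .
\]
The fourth term is bounded pointwise. Young's inequality finishes the proof.
\end{proof}

\subsection{Energy estimates on cones}

We call $v\in\mathcal V$ \emph{admissible} if $e^{x/2}v\in H^2_\uloc$ and $\mathcal N(v+\phi\Theta,\chi^4v)=0$ for all $\chi\in C_c^\infty(\R^2)$.

If $\psi$ is a bounded solution, then $v=\psi-\phi\Theta$ is admissible. Indeed, the last term in Lemma \ref{L51} is at most $8\|v\|_\infty\|\chi^2\Delta\psi\|R(v)^{1/2}$. Cutoffs of unit size and Lemma \ref{L31} then give $v\in H^2_\uloc$, and Theorem \ref{T2} gives the decay.

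Fix $y_0\in\R$ and put $\varsigma=(2+2|\alpha|)^{-1}$. For $r\in\R$ and $\ell\ge1$ define
\[
\mathcal C_r=\{x+r>\varsigma|y-y_0|\},\qquad E(r)=\int_{\mathcal C_r}|D^2v|^2,\qquad
I_\ell(r)=\frac1\ell\int_{\mathcal C_{r+2\ell/3}\setminus\mathcal C_{r+\ell/3}}v^2 .
\]
An admissible $v$ belongs to $H^2(\mathcal C_r)$ for every $r$. It satisfies $E(r)\le C_v(1+r)$ for $r\ge0$, where $C_v>0$ depends on $v$.

\begin{lemma}[Saint-Venant estimate]\label{L52}
There are $C_0$ and $\ell_0$ with the following property. If $v$ is admissible, $\ell\ge\ell_0$, and $e:=E(r+\ell)-E(r)\le\ell^2$, then
\begin{equation}\label{SV}
E(r)+I_\ell(r)\le C_0\phi^2(r_++\ell)+C_0\ell^2e,\qquad |v(-r,y_0)|^2\le C_0\big(I_\ell(r)+\ell^2e\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, with $g'>0$ on $(-1,0)$. Put
\[
\chi=g\Big(\frac{x+r-\varsigma(y-y_0)}\ell\Big)\,g\Big(\frac{x+r+\varsigma(y-y_0)}\ell\Big).
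\]
Then $\chi=1$ on $\mathcal C_r$, $\chi=0$ outside $\mathcal C_{r+\ell}$, and $|D^j\chi|\le C\ell^{-j}$. Since $\partial_\alpha(x\pm\varsigma y)\ge1/2$, we have $\partial_\alpha\chi\ge0$ everywhere, and $\partial_\alpha(\chi^4)\ge c/\ell$ on the layer that defines $I=I_\ell(r)$. Apply Lemma \ref{L51} to $\chi\,\theta(x/n)$ and let $n\to\infty$. This gives
\begin{equation}\label{cone}
E(r)+cI\le C\phi^2(r_++\ell)+CR(v)+\frac C\ell\int_{\mathcal C_{r+\ell}\setminus\mathcal C_r}|\Delta\psi|\,|v|\,|\nabla v| .
\end{equation}
The lines $y=y_0+j\ell$, $j\in\mathbb Z$, cut $\mathcal C_{r+\ell}\setminus\mathcal C_r$ into parallelograms $\Pi_j$ of a fixed shape and of size $\ell$. Let $\Pi_j'$ be the part of $\Pi_j$ in the layer that defines $I$. On a parallelogram of unit size, the $H^2$ norm is equivalent to the $L^2$ norm of the Hessian plus the $L^2$ norm on an open subset. By scaling,
\[
\|v\|^2_{L^\infty(\Pi_j)}+\|\nabla v\|^2_{L^2(\Pi_j)}\le CG_j,\qquad G_j=\ell^{-2}\int_{\Pi_j'}v^2+\ell^2\int_{\Pi_j}|D^2v|^2 .
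\]
We have $\sum_jG_j=I/\ell+\ell^2e$. The vertex $(-r,y_0)$ is a corner of one of the $\Pi_j$, so the second inequality in \eqref{SV} follows.

Next, $R(v)\le C\ell^{-2}\sum_jG_j$. The hypothesis on $e$ gives $\|\Delta\psi\|_{L^2(\Pi_j)}\le C(e^{1/2}+\ell^{1/2})\le C\ell$. So the last two terms of \eqref{cone} are at most $C(I/\ell+\ell^2e)$. For $\ell\ge\ell_0$, the term $CI/\ell$ is absorbed by the left side.
\end{proof}

\begin{proposition}\label{P51}
There are $C$ and $\ell_1$ such that every admissible $v$ satisfies $\|v\|_{H^2_\uloc}^2+I_{\ell_1}(0)\le C\phi^2$.
\end{proposition}

\begin{proof}
\emph{Starting point.} Take $\ell=\max(\ell_0,2C_v)$. Since $E(r)\le C_v(1+r)$, there are infinitely many integers $n$ with $E(n\ell+\ell)-E(n\ell)\le2C_v\ell\le\ell^2$. By \eqref{SV},
\begin{equation}\label{start}
\liminf_{r\to\infty}E(r)/r\le C_0\phi^2 .
\end{equation}
This bound no longer involves $C_v$.

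\emph{Induction.} Now take $\ell=\max(\ell_0,2C_0A^2+1)$, $r_0=\ell+2C_0\ell^3$, and any $K$ with $2C_0\phi^2<K\le\ell$. We claim that for $r\ge r_0$,
\[
E(r+\ell)\le K(r+\ell)\quad\Longrightarrow\quad E(r)\le Kr .
\]
Otherwise $e<K\ell\le\ell^2$, and \eqref{SV} gives $Kr<\frac K2(r+\ell)+C_0K\ell^3$. This means $r<r_0$, a contradiction.

By \eqref{start} the induction can be started at arbitrarily large values of $r$. Hence $E(r)\le K(r+\ell)$ for all $r\ge r_0$. Letting $K\downarrow2C_0\phi^2$, we obtain
\begin{equation}\label{Er}
E(r)\le C\phi^2(1+r_+)\qquad\text{for all }r,y_0\in\R .
\end{equation}

\emph{Local bounds.} By \eqref{Er} we can fix $\ell_1\ge\ell_0$, independent of $v$ and $y_0$, such that $E(H+\ell_1)\le\ell_1^2$. Lemma \ref{L52} then applies with $\ell=\ell_1$ to every $r\le H$, and $e\le C\phi^2$. It gives $I_{\ell_1}(r)+|v(-r,y_0)|^2\le C\phi^2$. Thus $\|v\|_\infty\le C|\phi|$. Finally, \eqref{Er} bounds $D^2v$ on every unit square.
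\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{The estimate.} If $\psi$ is a bounded solution, Proposition \ref{P51} gives $\|\psi\|_{H^2_\uloc}\le C|\phi|$. Theorem \ref{T2}, with $M=C|\phi|$ and $\psi_\infty=0$, then gives \eqref{main}.

\emph{Existence.} Let $\omega_n=\omega\cap B(0,n)$. Lemma \ref{L51}, with $\chi=1$ on $B(0,n)$, shows that
\[
2\mathcal N(v+\phi\Theta,v)\ge\|D^2v\|^2-C_n\qquad\text{for }v\in H_0^2(\omega_n).
\]
We apply Galerkin's method with Brouwer's theorem, and use the compact embedding $H_0^2(\omega_n)\subset W^{1,4}$. This yields $v_n\in H_0^2(\omega_n)$ with $\mathcal N(v_n+\phi\Theta,w)=0$ for all $w\in H_0^2(\omega_n)$.

Each $v_n$ is admissible. By Proposition \ref{P51}, a subsequence converges weakly in $H^2_{\mathrm{loc}}$ and strongly in $W^{1,4}_{\mathrm{loc}}$ to some $v\in\mathcal V\cap H^2_\uloc$. The function $\psi=v+\phi\Theta$ solves the equation in $\omega$, and by Theorem \ref{T2} it converges uniformly to a constant $\psi_\infty$. Fatou's lemma gives $I_{\ell_1}(0)<\infty$ for $v$. The layer that defines $I_{\ell_1}(0)$ has infinite area, and $x\to+\infty$ along it. Therefore $\psi_\infty=0$.

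\emph{Uniqueness.} Let $|\phi|\le1$, and let $f=\psi_1-\psi_2$ be the difference of two bounded solutions. Take
\[
\chi=\exp\big(\delta x-\varsigma\sqrt{1+\delta^2y^2}\big),\qquad 0<\delta<1/8 .
\]
By \eqref{main}, $\chi^2f\in H_0^2(\omega)$, and truncation shows that $\chi^4f$ can be used as a test function. We have $\partial_\alpha(\chi^4)\ge2\delta\chi^4$ and $\nu\le C\delta^2\chi^2$. For a small fixed $\delta$, Lemma \ref{L31} gives $\mathcal A(f,\chi^4f)\ge c\|\chi^2f\|^2_{H^2}$. On the other hand,
\[
\mathcal A(f,\chi^4f)=-\int\Delta f\,J(\psi_1,\chi^4f)-\int\Delta\psi_2\,J(f,\chi^4f)\le C|\phi|\,\|\chi^2f\|^2_{H^2}.
\]
Here we used \eqref{main} and the embedding $H^1\subset L^4$ on each unit square, where $\chi$ is comparable to a constant. Hence $f=0$ if $|\phi|$ is small. \qed

\section{Linearized problem on a straight coast}\label{S6}

From now on $\omega=\{x>0\}$. The symmetry $\psi(x,y)\mapsto-\psi(x,-y)$ changes $(\alpha,\phi)$ into $(-\alpha,-\phi)$, so we may assume $\alpha<0$. We write
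\[
\phi=-\alpha/b,\qquad |b/q-1|\le10^{-3},\qquad Q=b-U''.
\]
Note that $0.163<q<0.1631$. The function $U$ in \eqref{munk} solves $U''+U'+U=0$. Its zeros on $[0,\infty)$ are $x_j=2\pi j/\sqrt3$, and
\begin{equation}\label{Uprop}
U(x+x_1)=-qU(x),\qquad U'(x_j)=-U''(x_j)=(-q)^j,\qquad \int_0^{x_1}U=1+q,\qquad\int_0^{x_1}U^2=\frac{1-q^2}2 .
\end{equation}
Since $U'''=U$, the maximum $q$ of $U''$ on $\R_+$ is attained at $x_1$, a point where the current vanishes. This is the reason to look for a stationary mode near $b=q$.

As $\psi_M'=-\phi U$, the function $\psi_M+f$ solves the equation in \eqref{BL} if and only if
\begin{equation}\label{pert}
\mathcal Lf:=\Delta^2f-\partial_xf+\phi\,(U\Delta+Q)\,\partial_yf=J(f,\Delta f).
\end{equation}
For $k>0$ and $\varepsilon=1/(k\phi)$ we have $i\varepsilon\mathcal L(F(x)e^{iky})=(\mathcal O_kF)e^{iky}$, where
\[
\mathcal O_kF=U(k^2F-F'')-QF+i\varepsilon\big((\partial_x^2-k^2)^2F-F'\big).
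\]
Fix $0\le h\in C_c^\infty(0,1/2)$ with $h\ne0$. We study the forced Orr--Sommerfeld problem
\begin{equation}\label{OS}
\mathcal O_kF=\Lambda\,Uh,\qquad F\in H^4\cap H_0^2(\R_+),\quad\Lambda\in\C .
\end{equation}

\subsection{Estimates along a complex path}

We avoid the zeros of $U$ by moving into the complex plane, on the side given by the classical rule of Lin \cite{Lin}. J\'ez\'equel and Wang \cite{JW} used complex deformation to justify inviscid limits in a channel. We need a version on the half-line that allows a critical layer on the wall. Let
\[
z(t)=t+i\kappa\varrho(t),\qquad\varrho(t)=\theta_0(t)\,e^{t/2}U'(t),\qquad t\ge0,
\]
where $\kappa>0$ is small. This path is real for $t\le1$. For $j\ge1$ it passes above $x_j$ if $U'(x_j)>0$ and below $x_j$ otherwise, and it crosses each interval $(x_j,x_{j+1})$. For $t\ge2$, the function $\varrho^2$ is $x_1$-periodic and $|U(z(t))|\ge ce^{-t/2}$.

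On $(1/2,\infty)$, a solution $F$ of \eqref{OS} is the restriction of an entire function. So $u(t)=F(z(t))$ is well defined. The coefficients of the equation are bounded in a half-strip, and Gr\"onwall's lemma on vertical segments shows that $u\in H^4\cap H_0^2(\R_+)$. With $D=z'^{-1}\partial_t$,
\begin{equation}\label{OSz}
U(z)(k^2u-D^2u)-Q(z)u+i\varepsilon\big((D^2-k^2)^2u-Du\big)=\Lambda\,Uh .
\end{equation}
Put $n(u)=|u''|^2+2k^2|u'|^2+k^4|u|^2$. Let $\varrho_*=1$ on $(0,2)$ and $\varrho_*=\varrho^2$ on $[2,\infty)$.

\begin{lemma}\label{L61}
There are $s\in(0,1/4)$, $\kappa>0$ and $C$ such that, with $W=\min(t,1)^{1-s}e^{-t/2}$, every solution of \eqref{OS} with $k\ge1/2$ and $0<\varepsilon\le1$ satisfies
\[
\int_0^\infty W\big(|u'|^2+k^2\varrho_*|u|^2\big)+\varepsilon\int_0^\infty n(u)\le C\Big(\int_0^\infty e^{-t/2}|u|^2+|\Lambda|^2\Big).
\]
\end{lemma}

The proof is in Appendix \ref{AA}. We fix this $\kappa$. A \emph{decaying solution} is a solution of Rayleigh's equation
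\begin{equation}\label{Ray}
\Phi''=(k^2-Q/U)\Phi,
\end{equation}
continued analytically along the path, such that $\Phi(z(t))\to0$ and $\Phi'(z(t))\to0$ as $t\to\infty$.

\begin{lemma}\label{L62}
\begin{enumerate}
\item There is $k_1$ such that $\mathcal O_k$ is injective on $H^4\cap H^2_0(\R_+)$ for $k\ge k_1$ and $0<\varepsilon\le1$.
\item Let $(F_n,\Lambda_n)$ solve \eqref{OS} with $\varepsilon_n\to0$, $k_n\ge1/2$ and $(k_n,b_n)\to(k,b)$. Assume that $\int e^{-t/2}|u_n|^2+|\Lambda_n|^2=1$. Then a subsequence of $(u_n,\Lambda_n)$ converges, locally uniformly on $[0,\infty)$, to a pair $(u,\Lambda)\ne0$ with
\begin{equation}\label{lim}
-D^2u+\big(k^2-Q(z)/U(z)\big)u=\Lambda h,\qquad u(0)=0 .
\end{equation}
For $t\ge1/2$ we have $u=\Phi\circ z$, where $\Phi$ is a decaying solution.
\end{enumerate}
\end{lemma}

\begin{proof}
A bound on $\int W|u'|^2$ implies equicontinuity on bounded intervals, because $t^{s-1}$ is integrable at $0$.

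1. Let $B>0$. For large $k$, every $u$ satisfies $\int W(|u'|^2+k^2\varrho_*|u|^2)\ge B\int e^{-t/2}|u|^2$ on each of the intervals $(0,2)$ and $(2,2+x_1)$. Otherwise a normalized sequence would converge uniformly to a nonzero $u$ with $\varrho_*u=0$, which is impossible. By periodicity the inequality holds on $\R_+$. It contradicts Lemma \ref{L61} if $B>C$, $\Lambda=0$ and $u\ne0$.

2. Multiply \eqref{OSz} by $\bar u_n$, integrate by parts, and isolate the constant part $b$ of $Q$. This gives
\[
b_n\|u_n\|^2\le C\int\Big(W|u_n'|^2+e^{-t/2}\big(|u_n||u_n'|+|u_n|^2\big)+\varepsilon_nn(u_n)\Big)+C|\Lambda_n|^2 .
\]
The right side is bounded, by Lemma \ref{L61} and Hardy's inequality $\int_0^1t^{-1-s}|u|^2\le C\int_0^1t^{1-s}|u'|^2$. So a subsequence converges locally uniformly and in $L^2(e^{-t/2}dt)$. The limit is nonzero, solves \eqref{lim}, and satisfies $\int(|u|^2+W|u'|^2)<\infty$.

It remains to prove decay. Multiply \eqref{lim} by $wU(z)\bar u$, where $w=\theta_0(t-1)\min(e^{2t},N)$. The imaginary part, with \eqref{ImU} below, and the real part give respectively
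\[
\int we^{-t/2}|u'|^2\le C\int we^{-t/2}|u|^2+C,\qquad
b\int w|u|^2\le C\int we^{-t/2}\big(|u'|^2+|u|^2\big)+C,
\]
uniformly in $N$. The factor $e^{-t/2}$ lets us absorb the contribution of large $t$. Letting $N\to\infty$, we get $\int_3^\infty(e^{2t}|u|^2+e^{3t/2}|u'|^2)<\infty$. By the equation $u\in H^2(3,\infty)$, so $u$ and $u'$ tend to $0$.
\end{proof}

\subsection{The inviscid equation}

Each $x_j$ is a regular singular point of \eqref{Ray}, with exponents $0$ and $1$. A solution that vanishes at $x_j$ is analytic there. A general solution has the form
\[
\Phi=\Phi(x_j)\Big(1-\frac{Q(x_j)}{U'(x_j)}(x-x_j)\log(x-x_j)\Big)+\text{const}\cdot(x-x_j)+O\big((x-x_j)^2\log(x-x_j)\big),
\]
and this expansion can be differentiated. A solution along the path determines a solution on each real interval $(x_j,x_{j+1})$, $j\geq0$. The resulting function is continuous. Given the side on which the path passes, for $j\ge1$ we have
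\begin{equation}\label{jump}
[\Phi']_j:=\lim_{\eta\downarrow0}\big(\Phi'(x_j+\eta)-\Phi'(x_j-\eta)\big)=i\pi c_j\Phi(x_j),\qquad
c_j=\frac{Q(x_j)}{|U'(x_j)|}=\frac b{q^j}+(-1)^j .
\end{equation}
Here $|c_1|\le10^{-3}$, $c_2>7$, and $c_j>0$ for all $j\ge2$.

Let $p_0,p_1$ be the real solutions on $(0,x_1)$ that vanish at $0$ and at $x_1$, with slopes $1$ and $-1$ respectively. Let $r_1,r_2$ be the real solutions on $(x_1,x_2)$ that vanish at $x_1$ and at $x_2$, with slopes $1$ and $-1$. Since Wronskians are constant,
\[
B_0:=p_0(x_1)=p_1(0),\qquad B:=r_1(x_2)=r_2(x_1).
\]
For the same reason, every solution satisfies on $(0,x_1)$
\begin{equation}\label{wr}
\Phi(0)=p_0'\Phi-p_0\Phi',\qquad \Phi(x_1)=p_1\Phi'-p_1'\Phi .
\end{equation}
Let $-k_D(b)^2$ be the lowest Dirichlet eigenvalue of $-\partial_x^2-Q/U$ on $(0,x_1)$. By Hardy's inequality the potential is a compact perturbation of the Dirichlet form. So this eigenvalue is continuous in $b$ and has a positive eigenfunction. The trial function $U$ and \eqref{Uprop} give
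\begin{equation}\label{kD}
k_D^2\ge\frac{2b}{1-q}>0.389 .
\end{equation}
For $k\ge k_D>0$, Sturm comparison shows that $p_0>0$ on $(0,x_1)$, and that $B_0>0$ unless $k=k_D$.

\begin{lemma}\label{L63}
Let $k\ge k_D(b)$ and let $\Phi\ne0$ be a decaying solution. Then $\Phi(x_1)\ne0$. If $\Phi(x_1)=1$, then
\begin{enumerate}
\item $\Phi(0)<0$ when $k=k_D$;
\item $\pm\Im\Phi(0)>0$ when $k>k_D$ and $c_1=\pm10^{-3}$;
\item $\Re\Phi(0)>0$ when $k\ge2k_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Lower bound on $B$.} Put $r(t)=r_1(x_1+t)$ for $0<t<x_1$. By \eqref{Uprop},
\[
(Ur'-U'r)'=(k^2U+b/q)\,r .
\]
So $r/U$ increases from $1$ as long as $r>0$, and therefore $r\ge U$. Integrating over $(0,x_1)$ gives $qB\ge(b/q)(1+q)$. Hence $B>7$.

\emph{The outer critical layers.} The flux $\Im(\Phi'\bar\Phi)$ is constant on each $(x_j,x_{j+1})$. By \eqref{jump} it jumps by $\pi c_j|\Phi(x_j)|^2$ at $x_j$. It tends to $0$ as $j\to\infty$, because the path crosses each of these intervals. Its value on $(x_1,x_2)$ is thus at most $-\pi c_2|\Phi(x_2)|^2$.

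On that interval $\Phi=(\Phi(x_1)r_2+\Phi(x_2)r_1)/B$, so the flux equals $\Im\big(\Phi(x_2)\overline{\Phi(x_1)}\big)/B$. It follows that
\begin{equation}\label{small}
\frac{|\Phi(x_2)|}B\le\frac{|\Phi(x_1)|}{\pi c_2B^2}\le10^{-3}|\Phi(x_1)| .
\end{equation}
In particular, $\Phi(x_1)=0$ forces $\Phi=0$.

\emph{The value at the wall.} Let $\Phi(x_1)=1$. If $k=k_D$, then \eqref{wr} gives $\Phi(0)=p_0'(x_1)<0$.

If $k>k_D$, define $f=p_0/B_0$ on $(0,x_1)$ and $f=r_2/B$ on $(x_1,x_2)$. Then $f\in H_0^1(0,x_2)$ is real and $f(x_1)=1$. Integration by parts gives
\[
-[f']_1=\mathfrak q(f):=\int_0^{x_2}\big(f'^2+k^2f^2\big)-\mathrm{p.v.}\!\int_0^{x_2}\frac QUf^2 .
\]
The difference $\Phi-f$ equals $\Phi(0)p_1/B_0$ on $(0,x_1)$ and $\Phi(x_2)r_1/B$ on $(x_1,x_2)$. So \eqref{jump} for $j=1$ reads
\[
\frac{\Phi(0)}{B_0}=\mathfrak q(f)+i\pi c_1-\frac{\Phi(x_2)}B .
\]
With \eqref{small}, this proves the second assertion. If $k\ge2k_D$, then $k^2>1.55$ by \eqref{kD}. Appendix \ref{AB} shows that $\mathfrak q(f)\ge0.028$ in this case, which proves the third.
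\end{proof}

\subsection{Small viscosity}

Consider the parameter set
\[
\mathcal P=\{(k,b):\ |c_1|\le10^{-3},\ k_D(b)\le k\le2k_D(b)\},
\]
which is homeomorphic to a closed square. To its sides, taken in cyclic order, we attach four open sets:
\[
\begin{array}{ll@{\qquad}ll}
S_1=\{k=2k_D\},&\Omega_1=\{\Re\Lambda>0\},&S_2=\{c_1=10^{-3}\},&\Omega_2=\C\setminus i(-\infty,0],\\[2pt]
S_3=\{k=k_D\},&\Omega_3=\{\Re\Lambda<0\},&S_4=\{c_1=-10^{-3}\},&\Omega_4=\C\setminus i[0,\infty).
\end{array}
\]
Fix $h_1\in C_c^\infty(1/2,1)$ with $\int h_1=1$, and put $\mathcal M(F)=\int h_1(p_1F'-p_1'F)$. After an integration by parts, this functional is continuous in $F\in L^2(0,1)$ and in $(k,b)$. By \eqref{wr}, $\mathcal M(\Phi)=\Phi(x_1)$ for solutions of \eqref{Ray}.

\begin{proposition}\label{P61}
There is $\alpha_0$ such that the following holds for $\alpha\le-\alpha_0$ and $(k,b)\in\mathcal P$.
\begin{enumerate}
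\item The operator $\mathcal O_{jk}$ is injective for every integer $j\ge2$.
\item If $(F,\Lambda)$ solves \eqref{OS} and $\mathcal M(F)=0$, then $F=0$ and $\Lambda=0$.
\item If $(F,\Lambda)$ solves \eqref{OS}, $\mathcal M(F)=1$ and $(k,b)\in S_j$, then $\Lambda\in\Omega_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that one assertion fails along a sequence $\alpha_n\to-\infty$. By the first part of Lemma \ref{L62}, the wave numbers involved are bounded. We normalize the solutions as in the second part of that lemma and pass to a limit $(u,\Lambda)\ne0$, with decaying solution $\Phi$.

Multiply \eqref{lim} by $p_0$ and integrate over $(0,1)$. By \eqref{wr},
\[
\Lambda\int hp_0=\Phi(0),\qquad\text{where}\quad\int hp_0>0 .
\]
If $\Phi=0$, then $\Lambda=0$ and so $u=0$, which is excluded. Thus $\mathcal M(F_n)\to\Phi(x_1)\ne0$ by Lemma \ref{L63}, and the second assertion cannot fail. Moreover, $\Lambda_n/\mathcal M(F_n)$ tends to a positive multiple of $\Phi(0)/\Phi(x_1)$.

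If the first assertion fails, then $\Lambda_n=0$ and the limiting wave number is at least $2k_D$. This contradicts the third part of Lemma \ref{L63}. If the third assertion fails on $S_j$, then the limit lies outside $\Omega_j$. This also contradicts Lemma \ref{L63}.
\end{proof}

\section{Nonuniqueness result}\label{S7}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\alpha\le-\alpha_0$. We solve \eqref{pert} by a Lyapunov--Schmidt reduction and a winding number argument in two parameters, as in Hopf bifurcation theory \cite{AY}.

\emph{Functional setting.} Put $Y=ky\in\mathbb T=\R/2\pi\mathbb Z$. Let $\mathcal X=H^4\cap H_0^2(\R_+\times\mathbb T;\R)$. Let $\mathcal Y$ be the space of $g\in L^2(\R_+\times\mathbb T;\R)$ whose mean in $Y$ equals $G'$ for some $G\in H^1(\R_+)$, with norm $\|g\|+\|G\|_{H^1}$. The mean of $J(f,\Delta g)$ is the $x$-derivative of the mean of $-\partial_yf\,\Delta g$. Hence $(f,g)\mapsto J(f,\Delta g)$ is bounded from $\mathcal X\times\mathcal X$ to $\mathcal Y$.

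The operator $\mathcal L:\mathcal X\to\mathcal Y$ is Fredholm of index zero. Indeed, on functions of $x$ alone it equals $\partial_x(\partial_x^3-1)$. The map $\partial_x^3-1:H^4\cap H_0^2(\R_+)\to H^1(\R_+)$ is an isomorphism, because two cube roots of unity have negative real part and the third is positive. On functions with zero mean in $Y$, the operator $L$ is an isomorphism by the Lax--Milgram lemma and elliptic regularity. The difference $\mathcal L-L=\phi(U\Delta-U'')\partial_y$ is compact, since it has lower order and decaying coefficients.

It follows that
\[
\mathcal B(f,\Lambda)=\Big(\mathcal Lf-\Re\big[(i\varepsilon)^{-1}\Lambda\,Uh\,e^{iY}\big],\ \ \mathcal M\Big(\frac1\pi\int_{\mathbb T}fe^{-iY}dY\Big)\Big)
\]
is Fredholm of index zero from $\mathcal X\times\C$ to $\mathcal Y\times\C$. Expanding in Fourier series in $Y$ and using the first two parts of Proposition \ref{P61}, we see that $\mathcal B$ is injective. So it is invertible, and its inverse depends continuously on $(k,b)\in\mathcal P$.

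\emph{Reduction.} For small $a\ge0$, the contraction principle gives a solution $(f_a,\Lambda_a)$ of
\[
\mathcal B(f_a,\Lambda_a)=\big(aJ(f_a,\Delta f_a),\,1\big),
\]
continuous in $(a,k,b)$. By the third part of Proposition \ref{P61}, $\Lambda_0(S_j)\subset\Omega_j$ for $j=1,\dots,4$. By compactness, the same holds for $\Lambda_a$ when $a>0$ is small.

\emph{Winding number.} Follow a continuous argument of $\Lambda_a$ along $S_1,S_2,S_3,S_4$ and back to $S_1$. It lies successively in
\[
(-\tfrac\pi2,\tfrac\pi2),\qquad(-\tfrac\pi2,\tfrac{3\pi}2),\qquad(\tfrac\pi2,\tfrac{3\pi}2),\qquad(\tfrac\pi2,\tfrac{5\pi}2),\qquad(\tfrac{3\pi}2,\tfrac{5\pi}2).
\]
So $\Lambda_a$ winds once around $0$ along $\partial\mathcal P$, and it vanishes at some $(k,b)\in\mathcal P$.

At that point $af_a$ solves \eqref{pert}. Thus $\psi=\psi_M+af_a(x,ky)$ is a bounded solution of \eqref{BL} with $\phi=-\alpha/b$. Its first Fourier mode is nonzero, because $\mathcal M$ does not vanish on it.
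\end{proof}

\appendix

\section{Proof of Lemma \ref{L61}}\label{AA}

Let $\sigma>0$ be small and put $s=36\sigma^2$. Choose a smooth function $m=m_1-im_2$ on $(0,\infty)$, with $m_1\ge0$ and $m_2>0$, such that
\[
m=(\sigma^{-1}-i)\,t^{-s}\ \text{on }(0,1],\qquad m_1>0\ \text{on }(0,2],\qquad m=-i\ \text{on }[3,\infty).
\]
We fix $\sigma$ first, then $m$, then $\kappa$. Multiply \eqref{OSz} by $m\bar u$, integrate, and take the real part. The integrations by parts produce no terms at $0$, because $u=O(t^2)$.

\emph{The inviscid term.} The contribution of $U(z)(k^2u-D^2u)$ is the integral of
\begin{equation}\label{dens}
\Re\big(mU(z)z'^{-2}\big)|u'|^2+k^2\Re\big(mU(z)\big)|u|^2+\Re\Big(\big(mU(z)/z'\big)'z'^{-1}u'\bar u\Big).
\end{equation}
Put $w=t^{-s}U$. There is $t_0\in(0,1)$ such that
\[
w\ge\tfrac12t^{1-s},\qquad 0<w'\le2t^{-s},\qquad -w''\ge\tfrac s2t^{-1-s}\qquad\text{on }(0,t_0].
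\]
On this interval the last term of \eqref{dens} is $\frac1{2\sigma}w'(|u|^2)'+w'\Im(u'\bar u)$. The integral of the first part is at least $\frac s{4\sigma}\int t^{-1-s}|u|^2=9\sigma\int t^{-1-s}|u|^2$. The second part is at most $\frac1{4\sigma}t^{1-s}|u'|^2+4\sigma t^{-1-s}|u|^2$ in modulus. So the integral of \eqref{dens} over $(0,t_0)$ is at least
\begin{equation}\label{wall}
\frac1{4\sigma}\int_0^{t_0}t^{1-s}\big(|u'|^2+k^2|u|^2\big)+5\sigma\int_0^{t_0}t^{-1-s}|u|^2 .
\end{equation}

On $[t_0,2]$, both $\Re(mU(z)z'^{-2})$ and $\Re(mU(z))$ equal $m_1U+O(\kappa)\ge c$. For $t\ge2$ we have $\varrho=e^{t/2}U'$ and $\varrho'=-e^{t/2}(U+U'/2)$. Taylor's formula gives, for small $\kappa$,
\begin{equation}\label{ImU}
\begin{aligned}
\Im U(z)&=\kappa e^{-t/2}\varrho^2\big(1+O(\kappa^2)\big),\\
\Im\big(U(z)z'^{-2}\big)&=\kappa e^{t/2}\big(U'^2+UU'+2U^2\big)+O(\kappa^2e^{-t/2})\ge c\kappa e^{-t/2}.
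\end{aligned}
\end{equation}
On $[2,3]$ the corresponding real parts are positive, since $3<x_1$. Therefore, for all $t\ge t_0$, the density \eqref{dens} is at least
\[
ce^{-t/2}\big(|u'|^2+k^2\varrho_*|u|^2\big)-Ce^{-t/2}|u|^2 .
\]

\emph{The viscous term.} Its contribution is $\varepsilon V$, where $V=\Re\int im\big((D^2-k^2)^2u-Du\big)\bar u$. Integrate by parts twice in the term of order four and once in the term of order two. The principal part of the density is
\[
\Re\Big(im\big(z'^{-4}|u''|^2+2k^2z'^{-2}|u'|^2+k^4|u|^2\big)\Big)\ge\tfrac12m_2\,n(u).
\]
We estimate the remaining terms on three intervals.
\begin{itemize}
\item On $(0,1)$, the terms in which a derivative falls on $t^{-s}$ are bounded by
\[
\frac{Cs}\sigma\int_0^1t^{-s}\Big(\frac{|u''||u'|}t+\frac{|u''||u|}{t^2}+k^2\frac{|u'||u|}t\Big)\le C\sigma\int_0^1t^{-s}n(u),
\]
with an absolute constant $C$. Here we used $\int_0^1t^{-p-2}|f|^2\le4\int_0^1t^{-p}|f'|^2$, valid for $p\ge0$ and $f(0)=0$. We fix $\sigma$ so that $C\sigma\le1/4$. The term coming from $Du$ is at most $\frac18\int_0^1t^{-s}n(u)+C\int_0^1t^{-s}|u|^2$, since $k\ge1/2$.
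\item On $(1,3)$, the remaining terms are of lower order. By interpolation they are at most $\eta\int_1^3n(u)+C_\eta\int_1^3|u|^2$ for any $\eta>0$.
\item On $(3,\infty)$ we have $im=1$ and $-\Re\int_3^\infty u'\bar u\ge0$. Every other term contains $z'-1$ or a derivative of $z'$, and is $O(\kappa)\,n(u)$.
\end{itemize}
Hence $V\ge c\int_0^\infty n(u)-C\int_0^3t^{-s}|u|^2$.

\emph{Conclusion.} The coefficient $\Re(mQ(z))$ is $O(t^{-s})$ on $(0,3)$. For $t\ge3$ it equals $-\Im U''(z)=O(e^{-t/2})$, since the constant $b$ drops out. The forcing contributes at most $C|\Lambda|\,\|u\|_{L^2(0,1)}$. Finally, the part of $C\int_0^3t^{-s}|u|^2$ near $t=0$ is absorbed by the last term of \eqref{wall}. Adding these estimates proves the lemma. \qed

\section{Positivity of the quadratic form}\label{AB}

Let $f\in H_0^1(0,x_2)$ be real with $f(x_1)=1$, and let $k^2\ge1.55$. Put $N=\|f\|^2+\|f'\|^2$. Then $1\le\|f\|_\infty^2\le\|f\|\|f'\|\le N/2$. We split the potential as
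\[
\frac QU=(1+c_1)V_0+c_1\frac{U''}U,\qquad V_0=\frac{q-U''}U .
\]
With $\vartheta=\sqrt3x/2$ we have $U''/U=-\frac12-\frac{\sqrt3}2\cot\vartheta$. On $(0,x_1)$, the inequality $qe^{x/2}\le1$ gives
\[
V_0=\frac12+\frac{\sqrt3}2\,\frac{\cos\vartheta+qe^{x/2}}{\sin\vartheta}\le\frac12+\frac{\sqrt3}2\cot\frac\vartheta2\le\frac12+\frac2x .
\]
On $(x_1,x_2)$ we have $U<0$ and $q-U''=-\int_{x_1}^xU\ge0$, so $V_0\le0$. Expanding $\|f'-(x^{-1}-\lambda)f\|^2\ge0$ and optimizing in $\lambda>0$ gives $\int f^2/x\le\|f\|\|f'\|$. Therefore
\[
(1+c_1)\int V_0f^2\le\tfrac12\|f\|^2+2\|f\|\|f'\|+0.0015\,N .
\]
Next, $\frac{\sqrt3}2\cot\vartheta$ is the derivative in $x$ of $\log|2\sin\vartheta|$, and $\int_0^{x_2}\log^2|2\sin\vartheta|\,dx=x_2\pi^2/12<6$. Integrating by parts,
\[
\Big|\mathrm{p.v.}\!\int\frac{U''}Uf^2\Big|\le\tfrac12\|f\|^2+2\sqrt6\,\|f\|_\infty\|f'\|\le4N .
\]
Since $0.98\cdot1.03>1$, we have $2\|f\|\|f'\|\le0.98\|f'\|^2+1.03\|f\|^2$. Altogether,
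\[
\mathfrak q(f)\ge\|f'\|^2+1.05\|f\|^2-2\|f\|\|f'\|-0.006\,N\ge0.014\,N\ge0.028 .
\]

\end{document}
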